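# Roots of Hénon maps from Cauchy's inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzzard and Fornæss proved that every holomorphic compositional root of a composition of complex Hénon maps is again such a composition, and that only finitely many orders of roots occur. We give a short, self-contained proof using only Cauchy's inequalities and degrees of polynomials.

## 1. Introduction

A *Hénon map* is an automorphism $(z,w)\mapsto(w,\,p(w)-az)$ of $\mathbb C^2$, where $p$ is a polynomial of degree at least 2 and $a\ne0$. Throughout, we fix

$$H=h_m\circ\cdots\circ h_1,\qquad h_j(z,w)=(w,\;p_j(w)-a_jz),$$

and put $d_j=\deg p_j$ and $d=d_1\cdots d_m$. The $p_j$ need not be monic.

**Theorem.** *Let $F:\mathbb C^2\to\mathbb C^2$ be holomorphic, with $F^n=H$ for some $n\ge1$. Then $n$ divides $m$, and with $s=m/n$,*

$$F=A\circ h_s\circ\cdots\circ h_1,\qquad A(z,w)=(\alpha z+\beta,\;\gamma w+\delta),\quad \alpha\gamma\neq0 .$$

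So $F$ is a polynomial automorphism, it is a composition of maps of the form $(bw+c,\,p(w)-az)$, and $H$ has roots of only finitely many orders. This is the main theorem of Buzzard and Fornæss [BF, Theorem 4.1 and abstract], with the factors made explicit. Section 5 reconciles it with their monic normalization and shows that $A$ cannot be omitted.

### Previous proofs

The proofs known to me have two steps, each with its own machinery.

*Step 1: $F$ is polynomial.* Buzzard and Fornæss use the Green functions $G^\pm$ of $H$ and the Bedford–Smillie estimates for them. They prove $G^\pm\circ F=d^{\pm1/n}G^\pm$ by studying periods of harmonic conjugates. Bera, Pal and Verma [BPV] extend this argument to all automorphisms preserving the two non-escaping sets $K^\pm$, and Bera and Verma [BV] treat those preserving only $K^+$.

The shortest argument I know is that of Cantat and Dujardin [CD], who prove that holomorphic conjugacies between compositions of Hénon maps are polynomial. Besides the Green functions, it uses the Fornæss–Sibony uniqueness theorem for positive closed currents on $K^+$ and the density of stable manifolds in $\partial K^+$.

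*Step 2: the form of $F$.* This step rests on Jung's theorem and the amalgamated product structure of the group of polynomial automorphisms. It is carried out by a four-case analysis of reduced words in [BF] and [BPV]. It also follows from Lamy's study of the Bass–Serre tree [L]. For polynomial maps commuting with $H$, the form $A\circ h_s\circ\cdots\circ h_1$ appears in Gómez and Meiss [GM].

### What is new

The contribution is the proof. It uses no Green functions, non-escaping sets, potential theory or currents, and it does not use Jung's theorem. It quotes no result about Hénon maps or polynomial automorphisms.

Both steps come from one basis of $\mathbb C[z,w]$ on which $H$ acts as a shift (§2). Step 1 becomes the usual proof of Liouville's theorem, carried out in this basis (§3). Step 2 becomes a single inequality between degrees (§4).

I owe the idea of the basis to Bousch [B], who described the algebra of polynomials in terms of orbit coordinates for a quadratic Hénon map. The weights $\nu^\pm$ below are elementary versions of the eigenvaluations of Favre and Jonsson [FJ]. Their scaling law (9) is an algebraic counterpart of the identity for $G^\pm$ in [BF].

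## 2. A basis on which $H$ is a shift

Extend $h_j,p_j,a_j,d_j$ to all $j\in\mathbb Z$ with period $m$. Define polynomials $x_j$, $j\in\mathbb Z$, by $x_0=z$, $x_1=w$ and

$$x_{j+1}+a_jx_{j-1}=p_j(x_j).\tag{1}$$

This says that $h_j(x_{j-1},x_j)=(x_j,x_{j+1})$. So each pair $(x_j,x_{j+1})$ is an automorphism of $\mathbb C^2$, equal to $h_j\circ\cdots\circ h_1$ when $j\geq1$. Moreover

$$x_j\circ H=x_{j+m},$$

since both sides satisfy (1) and agree for $j=0,1$.

Define positive numbers $D_j,E_j$ for $j\in\mathbb Z$ by

$$D_1=1,\qquad D_{j+1}=d_jD_j,\qquad E_j=1/D_{j+1}.$$

Thus $E_0=1$, $E_{j-1}=d_jE_j$, $D_{j+m}=dD_j$ and $E_{j-m}=dE_j$.

If nonconstant polynomials $y_j$ satisfy the recurrence (1), then for either choice of sign,

$$\deg y_j\ge\deg y_{j\mp1}\quad\Longrightarrow\quad\deg y_{j\pm1}=d_j\deg y_j.\tag{2}$$

By induction, $\deg x_j=D_j$ for $j\ge1$ and $\deg x_j=E_j$ for $j\le0$. Degree always means total degree in $z,w$.

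For each bounded set $B\subset\mathbb C^2$ there is $C\ge1$ such that

$$|x_j|\le C^{\deg x_j}\quad\text{on }B,\text{ for all }j.\tag{3}$$

Indeed, let $N=\max(1,|z|,|w|)$, and choose $L\ge1$ with $N\circ h_j^{\pm1}\le LN^{d_j}$ for all $j$. Since $d_j\ge2$, we get $(LN)\circ h_j^{\pm1}\le(LN)^{d_j}$. Iterating gives $|x_j|\le(LN)^{\deg x_j}$.

Call a finite product $M=\prod_j x_j^{e_j}$ a *reduced monomial* if $0\le e_j<d_j$ for all $j$. The empty product $1$ is included. Give $M$ two weights:

$$\nu^+(M)=\sum_j e_jD_j,\qquad \nu^-(M)=\sum_j e_jE_j .$$

Composition with $H$ permutes the reduced monomials by shifting the indices. After many shifts all indices have the same sign, so

$$\deg(M\circ H^{\pm k})=d^k\,\nu^\pm(M)\quad\text{for all large }k.\tag{4}$$

**Lemma.**

(a) *Each of the weights $\nu^+(M)$, $\nu^-(M)$ determines the exponents of $M$.*

(b) *The reduced monomials form a basis of $\mathbb C[z,w]$.*

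(c) *Write $f=\sum_M c_M(f)M$ in this basis. There is $R\ge1$ such that for all $a,b\ge0$,*

$$\sum_M|c_M(z^aw^b)|\le R^{a+b},\qquad c_M(z^aw^b)=0\ \text{ if }\deg M>a+b.$$

*Proof.* Part (a) is uniqueness of digits in a mixed base. Suppose $j$ is the largest index at which two exponent sequences differ. This index changes $\nu^+$ by at least $D_j$. The finitely many smaller indices change it by at most $\sum(d_i-1)D_i=\sum(D_{i+1}-D_i)<D_j$. For $\nu^-$, use the smallest index instead.

By (a) and (4), finitely many distinct reduced monomials have distinct degrees after composition with a high iterate of $H$. So they are linearly independent.

Now solve (1) for $x_j^{d_j}$. This expresses $x_j^{d_j}$ as a linear combination of

$$x_{j-1},\quad x_{j+1},\quad 1,\ x_j,\ \dots,\ x_j^{d_j-1}.$$

Each of these has fewer factors than $x_j^{d_j}$, and no larger degree. By periodicity, one $R\ge1$ bounds the sum of the absolute values of the coefficients for every $j$.

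Start from $z^aw^b=x_0^ax_1^b$. In each round, make one such substitution in every monomial that is not yet reduced. The number of factors drops, so after at most $a+b$ rounds all monomials are reduced. Degrees never increase, and each round multiplies the sum of the absolute values of the coefficients by at most $R$. This proves (b) and (c). ∎

## 3. The root is polynomial

A root of $H$ commutes with $H$, so it suffices to prove the following.

**Proposition.** *Every holomorphic map $F:\mathbb C^2\to\mathbb C^2$ commuting with $H$ is polynomial.*

*Proof.* For an entire function $f=\sum f_{ab}z^aw^b$, put $c_M(f)=\sum f_{ab}\,c_M(z^aw^b)$. Let $\|f\|$ be the maximum of $|f|$ on the closed bidisc $\Delta$ of radius $4R$ centered at $0$. Cauchy's inequalities $|f_{ab}|\le\|f\|(4R)^{-a-b}$ and part (c) of the Lemma give

$$|c_M(f)|\le\|f\|\sum_{a+b\ge\deg M}4^{-a-b}\le4\cdot2^{-\deg M}\,\|f\|,\tag{5}$$

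since $\sum_{a,b\ge0}2^{-a-b}=4$.

Two identities that hold for polynomials extend to entire functions:

$$f=\sum_Mc_M(f)\,M,\qquad c_M(f)=c_{M\circ H^k}(f\circ H^k)\quad(k\in\mathbb Z).\tag{6}$$

The first is a rearrangement of $\sum_{a,b}\sum_M f_{ab}\,c_M(z^aw^b)M$. This series converges absolutely at each point, because (3) and the Lemma bound the sum of its absolute values by $\sum|f_{ab}|(RC)^{a+b}<\infty$. The second follows by applying it to the Taylor polynomials of $f$ and passing to the limit. They converge uniformly on $\Delta\cup H^k(\Delta)$, and each $c_M$ is continuous by (5).

Now let $f=x_i\circ F$, with $i\in\{0,1\}$, be a component of $F$. For $k\ge0$ we have $f\circ H^{\pm k}=x_{i\pm km}\circ F$ and $\deg x_{i\pm km}\le d^k$. So (3), applied to $B=F(\Delta)$, gives a constant $C$ with

$$\|f\circ H^{\pm k}\|\le C^{d^k}.\tag{7}$$

Combining (4)–(7), for each $M$ and all large $k$,

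$$|c_M(f)|=\bigl|c_{M\circ H^{\pm k}}(f\circ H^{\pm k})\bigr|\le4\left(C\,2^{-\nu^\pm(M)}\right)^{d^k}.$$

Let $k\to\infty$. Then $c_M(f)=0$ unless both $\nu^+(M)$ and $\nu^-(M)$ are at most $\log_2C$. Since $D_j\to\infty$ and $E_{-j}\to\infty$ as $j\to+\infty$, these two conditions confine the indices occurring in $M$ to a fixed finite interval. Only finitely many reduced monomials remain, so $f$ is a polynomial by (6). ∎

## 4. The form of the root

Let $F^n=H$. Then $F$ is a bijective polynomial map, and its Jacobian vanishes nowhere by the chain rule. So the polynomials $y_j=x_j\circ F$ have no critical points. They also satisfy (1).

For a polynomial $f\neq0$, let $\nu^\pm(f)$ be the largest $\nu^\pm(M)$ among the reduced monomials occurring in $f$. By part (a) of the Lemma there is no cancellation of leading terms, so (4) extends to

$$\deg(f\circ H^{\pm k})=d^k\,\nu^\pm(f)\quad\text{for all large }k.\tag{8}$$

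**The root rescales the weights.** We claim that, with $\lambda=d^{1/n}$,

$$\nu^\pm(f\circ F)=\lambda^{\pm1}\,\nu^\pm(f).\tag{9}$$

The positive integers $\deg y_j$ cannot decrease strictly forever as $j\to+\infty$, or as $j\to-\infty$. By (2) and induction, there are therefore constants $\kappa_\pm>0$ such that $\deg y_j=\kappa_\pm\deg x_j$ whenever $\pm j$ is large.

For large $k$, the reduced monomials in $f\circ H^{\pm k}$ involve only such indices and have distinct degrees. Composition with $F$ multiplies each of these degrees by $\kappa_\pm$. Hence

$$\deg(f\circ F\circ H^{\pm k})=\deg(f\circ H^{\pm k}\circ F)=\kappa_\pm\deg(f\circ H^{\pm k}).$$

By (8), $\nu^\pm(f\circ F)=\kappa_\pm\nu^\pm(f)$. Applying this $n$ times to $x_0$ gives $\kappa_\pm^n=\nu^\pm(x_m)/\nu^\pm(x_0)=d^{\pm1}$, which proves (9).

**Each $y_j$ involves only one variable.** By (9), the product $\nu^+\nu^-$ is invariant under $F$, so

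$$\nu^+(y_j)\,\nu^-(y_j)=D_jE_j=1/d_j<1 .$$

If two variables $x_i,x_l$ with $i<l$ occurred anywhere in the expansion of $y_j$, we would instead have

$$\nu^+(y_j)\,\nu^-(y_j)\ge D_lE_i=D_l/D_{i+1}\ge1 .$$

Hence $y_j=P_j(x_{t(j)})$ for some index $t(j)$ and some one-variable polynomial $P_j$. Since $y_j$ has no critical points and $x_{t(j)}$ takes every complex value, $P_j'$ has no zeros. So $P_j$ has degree one.

**Conclusion.** Applied to $x_j$, equation (9) now reads $D_{t(j)}=\lambda D_j$ and $E_{t(j)}=E_j/\lambda$. Therefore

$$D_{t(j)+1}=1/E_{t(j)}=\lambda D_{j+1}=D_{t(j+1)} .$$

The sequence $D_j$ is strictly increasing, so $t(j+1)=t(j)+1$. Thus $t(j)=j+s$ for a fixed integer $s$. It follows that $x_m=x_0\circ F^n$ is an affine function of $x_{ns}$, and linear independence gives $m=ns$. Finally,

$$F=(y_0,y_1)=\bigl(P_0(x_s),\,P_1(x_{s+1})\bigr)=A\circ h_s\circ\cdots\circ h_1,$$

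where $A(z,w)=(P_0(z),P_1(w))$. This proves the Theorem. ∎

## 5. The monic normalization

In [BF], $\mathcal G$ denotes the set of compositions of Hénon maps with monic $p$, and the conclusion is written "$F\in\mathcal G$". Their proof arrives at $F=\tau E_1\cdots\tau E_l$, where $\tau(z,w)=(w,z)$ and the $E_i$ there are elementary maps. This is a composition of maps $(bw+c,\,p(w)-az)$. Our Theorem gives the same conclusion, since $A\circ h_s$ has that form.

The conclusion has to be read in this way, as the example following Theorem 4.1 in [BF] shows. Let $h(z,w)=(w,z+w^2)$ and let $\omega$ be a primitive cube root of unity. Then

$$F(z,w)=\bigl(\omega w,\ \omega^2(z+w^2)\bigr)$$

satisfies $F^2=h^2$. But every element of $\mathcal G$ of degree 2 has first component $w$. The need for such extra constants is also noted in [BPV].

Literal membership in $\mathcal G$ does hold after an affine change of each coordinate.

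**Corollary.** *If $H\in\mathcal G$ and $F$ is holomorphic with $F^n=H$, then $T\circ F\circ T^{-1}\in\mathcal G$ for some $T(z,w)=(\ell_0(z),\ell_1(w))$ with $\ell_0,\ell_1$ affine bijections.*

*Proof.* Take the $p_j$ monic, and write $F$ as in the Theorem, with $A=P_0\times P_1$. Choose $\rho$ with $\rho^{D_{s+1}-1}=\gamma$. Put

$$\ell_j(\zeta)=\rho^{D_j}\zeta\quad(1\le j\le s),\qquad \ell_0=\ell_s\circ P_0^{-1},\qquad \ell_{s+1}=\ell_1\circ P_1 .$$

Then $\ell_{s+1}$ has slope $\rho\gamma=\rho^{D_{s+1}}$. So for $1\le j\le s$, the map

$$g_j=(\ell_j\times\ell_{j+1})\circ h_j\circ(\ell_{j-1}\times\ell_j)^{-1}$$

is a Hénon map whose polynomial has leading coefficient $\rho^{D_{j+1}-d_jD_j}=1$. Since $T\circ A=\ell_s\times\ell_{s+1}$, we get $T\circ F\circ T^{-1}=g_s\circ\cdots\circ g_1\in\mathcal G$. ∎

## References

These are cited for credit and comparison. No result from them is used in the proofs.

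[B] T. Bousch, *Algèbres de Hénon*, manuscript, www.imo.universite-paris-saclay.fr/~bousch/preprints/alghenon.pdf.

[BF] G. T. Buzzard and J. E. Fornæss, *Compositional roots of Hénon maps*, arXiv:math/9506212 (1995).

[BPV] S. Bera, R. Pal and K. Verma, *A rigidity theorem for Hénon maps*, Eur. J. Math. 6 (2020), 508–532.

[BV] S. Bera and K. Verma, *Rigidity of the escaping set of polynomial automorphisms of $\mathbb C^2$*, arXiv:2601.07681 (2026).

[CD] S. Cantat and R. Dujardin, *Holomorphically conjugate polynomial automorphisms of $\mathbb C^2$ are polynomially conjugate*, Bull. London Math. Soc. 56 (2024), 3745–3751.

[FJ] C. Favre and M. Jonsson, *Eigenvaluations*, Ann. Sci. École Norm. Sup. (4) 40 (2007), 309–349.

[GM] A. Gómez and J. D. Meiss, *Reversors and symmetries for polynomial automorphisms of the plane*, arXiv:nlin/0304035 (2003).

[L] S. Lamy, *L'alternative de Tits pour $\mathrm{Aut}[\mathbb C^2]$*, J. Algebra 239 (2001), 413–437.
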